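\documentclass[a4paper,reqno,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rk}[Th]{Remark}

\newcommand{\bsig}{{\bm{\sigma}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\bpi}{{\bm{\pi}}}
\newcommand{\M}{{\sf M}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bQ}{\mathbb{Q}}

\title{The cumulant Weingarten functions of the tensor
Harish-Chandra--Itzykson--Zuber integral: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins, Gurau and Lionni expressed the $1/N$ expansion of the cumulant
Weingarten functions of the tensor HCIZ integral as a sum over partitions, and
computed its leading term. We give a short, self-contained proof of their
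theorem. The formula at all orders follows from inverting one element of the
group algebra of a Young subgroup in two ways. The closed form of the leading
weights, which the original proof imports from the enumeration of planar
constellations, follows from one quadratic equation and one Lagrange inversion.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{The problem.}
Let $U=U^{(1)}\otimes\dots\otimes U^{(D)}$ be a tensor product of independent
Haar unitary matrices of size $N$, and let $A,B$ be matrices of size $N^D$. The
tensor Harish-Chandra--Itzykson--Zuber (HCIZ) integral is
\[
 \mathbb{E}_U\bigl[\exp\bigl(t\,\Tr(AUBU^*)\bigr)\bigr]\;.
\]
When its logarithm is expanded on the trace invariants of $A$ and $B$, the
coefficients are the \emph{cumulant Weingarten functions}
$W_C^{(N)}[\bsig,\btau]$, indexed by two $D$-tuples of permutations. The main
theorem of Collins, Gurau and Lionni \cite[Thm.~4.1]{CGL} gives every
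coefficient of their $1/N$ expansion, locates the first non-zero one, and
evaluates it. The aim of this paper is a simpler proof of the whole theorem.

\paragraph{Motivations.}
The proof in \cite{CGL}, which extends the leading order computation of Collins
for $D=1$ \cite{Collins}, has four ingredients. It first writes $W_C^{(N)}$ as
an alternating sum over constellations. It then factorizes this sum over
connected components, by two binomial transforms and a generating function
identity. The order in $N$ is obtained from the Euler relation for
constellations and an auxiliary bipartite graph. Finally, the leading weights
are quoted from the bijective enumeration of planar constellations by
Bousquet-M\'elou and Schaeffer \cite{BMS} and its resummation in \cite{Collins}.
Later accounts rely on this argument: Lionni \cite[Sec.~2.5]{Lionni} quotes the
factorization without proof, and Buc-d'Alch\'e and Lionni
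\cite[Thm.~2.16]{BL} refer to the original proof for their variant.

Here the alternating sum is traded for a count of monotone factorizations at the
outset. These factorize over components with no computation, and their genus is
found by counting cuts and joins. The general formula is then an exchange of two
sums. If the closed form of the leading weights is granted, as it is in
\cite{CGL}, the proof consists of Lemmas~\ref{lem:genus} and~\ref{lem:two} and
Sec.~\ref{sec:proof}.

Since that closed form is the deepest input, we prove it as well. Another proof
was given by Goulden, Guay-Paquet and Novak \cite{GGN}. They recast a join-cut
equation in terms of lifting, projection and splitting operators, and check that
a series assembled from the answer solves it. We start from their recurrence,
but solve it by completing a square. A derivative of the generating function
turns out to be $2uz/\sqrt{1-4u^2z}$, and its coefficients are read off
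directly.

\paragraph{Final comments.}
\begin{description}
\item[\emph{What is assumed.}] We use the definition of the Weingarten function,
the M\"obius function of the partition lattice, and Lagrange inversion. All
three are stated below. No result of \cite{CGL} is used.

\item[\emph{Origin of the ideas.}] The theorem is that of \cite{CGL}, and the
tools are classical; what we contribute is the shorter route. The factorization
\eqref{eq:Jucys} is due to Jucys \cite{Jucys}, and was applied to Weingarten
functions by Novak and Matsumoto \cite{Novak,MN}. The unique interleaving of
monotone sequences is used in \cite{GGN}, and is combined with M\"obius
inversion by Cunden, Dahlqvist and O'Connell \cite{CDO}. Monotone factorizations
also appear in \cite{CGL}, as an interpretation of the coefficients. The
exchange of sums is the argument behind the Leonov--Shiryaev formula \cite{LS}.
The square root ansatz of Sec.~\ref{sec:planar}, and its simplification by
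differentiation, are standard in map enumeration \cite{Brown,Eynard}. For
unitary integrals their closest ancestor is the large $N$ solution of Br\'ezin
and Gross \cite{BG}, whose coefficients were extracted by O'Brien and Zuber
\cite{OZ}.
\end{description}

\paragraph{Plan of the paper.}
Sec.~\ref{sec:prereq} contains the definitions and the genus count. In
Sec.~\ref{sec:connected} we decompose the Weingarten functions into connected
parts and compute the planar ones. The theorem is stated and proved in
Sec.~\ref{sec:main}.

\section{Prerequisites and first results}
\label{sec:prereq}

\subsection{Notations}

A permutation $\nu\in S_n$ has $\#(\nu)$ cycles, $d_p(\nu)$ of which have length
$p$, and we set $\lVert\nu\rVert=n-\#(\nu)$. Partitions of $\{1,\dots,n\}$ are
ordered by refinement, with join $\vee$ and largest element $1_n$, and $|\pi|$
is the number of blocks of $\pi$. For any family of permutations, $\Pi(\cdots)$
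is the partition into orbits of the group that they generate. The \emph{Young
subgroup} of $\pi$ is
\[
 S_\pi=\{\rho\in S_n : \Pi(\rho)\le\pi\}\;.
\]
If $\nu\in S_\pi$ and $B\in\pi$, then $\nu_{|B}$ is the restriction of $\nu$ to
$B$. Every definition made for $S_n$ applies to $\nu_{|B}$, after labeling $B$
increasingly by $1,\dots,|B|$.

We write $\chi(\cdot)$ for an indicator and $[t^j]$ for the extraction of a
coefficient. The numbers $\lambda_\pi=(-1)^{|\pi|-1}(|\pi|-1)!$ are the values
$\mu(\pi,1_n)$ of the M\"obius function of the partition lattice \cite{Rota}.
That is, for every partition $\alpha$:
\begin{equation}\label{eq:Mobius}
 \sum_{\pi\ge\alpha}\lambda_\pi=\chi(\alpha=1_n)\;.
\end{equation}

\subsection{Weingarten functions and their cumulants}

For $N\ge n$, the Weingarten function $W^{(N)}$ on $S_n$ is defined by the
following identity in the group algebra \cite{CS}:
\begin{equation}\label{eq:W}
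 \sum_{\nu\in S_n}W^{(N)}(\nu)\,\nu
 =\Bigl(\sum_{\rho\in S_n}N^{\#(\rho)}\rho\Bigr)^{-1}\;.
\end{equation}
Given $\bsig=(\sigma_1,\dots,\sigma_D)$ and $\btau=(\tau_1,\dots,\tau_D)$ in
$S_n^D$, put $\nu_c=\sigma_c\tau_c^{-1}$ and $\Pi=\Pi(\bsig,\btau)$, so that
$\Pi(\nu_c)\le\Pi$ for every color $c$. The cumulant Weingarten function is
\cite[Def.~3.1]{CGL}:
\begin{equation}\label{eq:WC}
 W_C^{(N)}[\bsig,\btau]
 =\sum_{\pi\ge\Pi}\lambda_\pi\prod_{c=1}^D\prod_{B\in\pi}W^{(N)}(\nu_{c|B})\;.
\end{equation}

\subsection{Constellations and monotone factorizations}
\label{sec:const}

\paragraph{Definitions.}
A \emph{factorization} of $\nu\in S_n$ of length $k\ge0$ is a sequence
$\hat\rho=(\rho_1,\dots,\rho_k)$ of permutations, none of them the identity,
with $\rho_1\cdots\rho_k=\nu$. These are the proper constellations of
\cite{CGL}. The factorization is \emph{connected} if $\Pi(\hat\rho)=1_n$, and we
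put $\lVert\hat\rho\rVert=\sum_i\lVert\rho_i\rVert\ge k$. The weights in the
theorem are the finite sums
\begin{equation}\label{eq:gamma}
 \gamma_l(\nu)=
 \sum_{\substack{\hat\rho\text{ connected factorization of }\nu\\
 \lVert\hat\rho\rVert=l}}(-1)^{k}\;,
\end{equation}
which depend only on $l$ and on the cycle type of $\nu$. We also set:
\[
 \Gamma(\nu)=\sum_{l\ge0}\gamma_l(\nu)\,x^l\;,\qquad
 \gamma(\nu)=\gamma_{n+\#(\nu)-2}(\nu)\;.
\]

A factorization $\hat\mu=(\mu_1,\dots,\mu_l)$ is \emph{monotone} if its factors
are transpositions $\mu_i=(p_i\,q_i)$ with $p_i<q_i$ and $q_1\le\dots\le q_l$.
Transpositions supported in different blocks of a partition commute and have
different maxima. Monotone sequences supported in different blocks can therefore
be interleaved into a monotone sequence in exactly one way. This gives, for
$\pi\ge\Pi(\nu)$:
\begin{itemize}
\item[(I)] \emph{A monotone factorization $\hat\mu$ of $\nu$ with
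$\Pi(\hat\mu)=\pi$ amounts to a connected monotone factorization of $\nu_{|B}$
for each $B\in\pi$, and the lengths add up.}
\end{itemize}

\paragraph{The genus.}
Multiplication by a transposition $(p\,q)$ \emph{cuts} a cycle in two if $p$ and
$q$ lie in the same cycle, and \emph{joins} their two cycles otherwise.

\begin{Lem}\label{lem:genus}
A connected factorization of $\nu\in S_n$ into transpositions has length
$l=n+\#(\nu)-2+2g$ for some integer $g\ge0$, called its genus.
\end{Lem}

\begin{proof}
Start from the identity and multiply by the factors one at a time. Exactly $n-1$
factors merge two orbits of the group generated by the earlier ones. They are
joins, because each cycle of a partial product lies within one orbit. Let $g$ be
the number of other joins. There are then $l-(n-1+g)$ cuts, so
$\#(\nu)=n+l-2(n-1+g)$.
\end{proof}

A connected factorization into transpositions is \emph{planar} if $g=0$.

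\section{The connected part of the Weingarten functions}
\label{sec:connected}

\subsection{Two expansions of one inverse}

\begin{Lem}\label{lem:two}
Let $\nu\in S_n$.
\begin{enumerate}
\item The number of connected monotone factorizations of $\nu$ of length $l$ is
$(-1)^l\gamma_l(\nu)$.
\item For $\pi\ge\Pi(\nu)$, $N\ge n$ and $x=1/N$, we have, with absolutely
convergent series:
\begin{equation}\label{eq:decomp}
 N^n\prod_{B\in\pi}W^{(N)}(\nu_{|B})
 =\sum_{\Pi(\nu)\le\pi'\le\pi}\;\prod_{B\in\pi'}\Gamma(\nu_{|B})\;.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
For any partition $\pi$, let $J_q$ be the sum of the transpositions
$(p\,q)\in S_\pi$ with $p<q$. Then:
\begin{equation}\label{eq:Jucys}
 \Phi_\pi:=\sum_{\rho\in S_\pi}x^{\lVert\rho\rVert}\rho
 =(1+xJ_n)\cdots(1+xJ_1)\;.
\end{equation}
This follows by induction on $n$. Indeed, an element $\rho\in S_\pi$ that does
not fix $n$ is uniquely of the form $(p\,n)\rho'$, with $(p\,n),\rho'\in S_\pi$
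and $\rho'(n)=n$, and then $\lVert\rho\rVert=\lVert\rho'\rVert+1$.

Let $w_\pi(\nu)$ be the coefficient of $\nu$ in the formal power series
$\Phi_\pi^{-1}$. We expand this inverse first as $\sum_k(1-\Phi_\pi)^k$, and
then as $(1+xJ_1)^{-1}\cdots(1+xJ_n)^{-1}$:
\begin{equation}\label{eq:two}
 w_\pi(\nu)
 =\sum_{\substack{\hat\rho=(\rho_1,\dots,\rho_k)\\ \Pi(\hat\rho)\le\pi}}
   (-1)^kx^{\lVert\hat\rho\rVert}
 =\sum_{\substack{\hat\mu=(\mu_1,\dots,\mu_l)\text{ monotone}\\
   \Pi(\hat\mu)\le\pi}}(-x)^l\;,
\end{equation}
where both sums run over factorizations of $\nu$. Multiply by $\lambda_\pi$ and
sum over all $\pi$. By \eqref{eq:Mobius} only the connected factorizations
survive in either sum, which proves the first claim.

Each $J_q$ has at most $n-1$ terms, so the second expansion converges absolutely
at $x=1/N$. The group $S_\pi$ is the direct product of the symmetric groups of
the blocks, and $\lVert\cdot\rVert$ is additive over the blocks. Hence
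$\Phi_\pi$ and its inverse are tensor products over the blocks, and by
\eqref{eq:W} the left hand side of \eqref{eq:decomp} is $w_\pi(\nu)$. Sorting
the last sum in \eqref{eq:two} by $\pi'=\Pi(\hat\mu)$, and applying (I) and the
first claim, gives the right hand side.
\end{proof}

\subsection{Enumeration of planar monotone factorizations}
\label{sec:planar}

Let $h(a_1,\dots,a_m)$ be the number of planar monotone factorizations of a
permutation $\nu$ with cycle lengths $a_1,\dots,a_m$. By Lemma~\ref{lem:two} it
equals $(-1)^{\lVert\nu\rVert}\gamma(\nu)$. In particular it does not depend on
the choice of $\nu$, and it is symmetric in the $a_i$.

\begin{Prop}[\cite{Collins,GGN}]\label{prop:planar}
With $n=a_1+\dots+a_m$, we have:
\begin{equation}\label{eq:h}
 h(a_1,\dots,a_m)=\frac{(2n+m-3)!}{(2n)!}\prod_{i=1}^m a_i\binom{2a_i}{a_i}\;.
\end{equation}
\end{Prop}

The proof takes the next three paragraphs.

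\paragraph{A quadratic equation.}
Let $K=\{1,\dots,k\}$ and write $a_I=(a_i)_{i\in I}$ for $I\subset K$. Take
$\nu\in S_n$ with the point $n$ in a cycle of length $a$, and with other cycles
of lengths $a_K$. If $n\ge2$, a connected monotone factorization of $\nu$ ends
with a factor $(p\,n)$. Deleting this factor from a planar one leaves a monotone
factorization of $\nu'=\nu\,(p\,n)$ of length $n+k-2$. There are two cases.
\begin{itemize}
\item The point $p$ is one of the $a_i$ points of the $i$-th other cycle. Then
$p$ and $n$ share a cycle of $\nu'$, of length $a+a_i$. What remains is thus
still connected, and it is planar because $\nu'$ has $k$ cycles.
\item The point $p$ is in the cycle of $n$. This cycle splits in $\nu'$ into
cycles of lengths $b$ (containing $n$) and $a-b$ (containing $p$), and each
$b\in\{1,\dots,a-1\}$ occurs for one $p$. As $\nu'$ has $k+2$ cycles,
Lemma~\ref{lem:genus} shows that what remains is too short to be connected. So
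it has two orbits, which separate $p$ from $n$ and share out the other $k$
cycles. By (I) it consists of two connected monotone factorizations. Their total
length is $n+(k+2)-4$, so both are planar.
\end{itemize}
Conversely, appending $(p\,n)$ to any of these objects gives a planar monotone
factorization of $\nu$. We obtain the genus zero case of \cite[Thm.~2.1]{GGN}:
\begin{equation}\label{eq:rec}
 h(a,a_K)=\delta_{a,1}\delta_{k,0}
 +\sum_{i\in K}a_i\,h(a+a_i,a_{K\setminus\{i\}})
 +\sum_{b=1}^{a-1}\sum_{I\subset K}h(b,a_I)\,h(a-b,a_{K\setminus I})\;.
\end{equation}

Fix $r\ge1$. We work in the ring $\cA=\bQ[y_1,\dots,y_r][z,z^{-1}][[t]]$, and
write $[H]_+$ for the part of $H\in\cA$ with strictly positive powers of $z$.
Define:
\[
 P=\sum_{j=1}^r y_jz^{-j}\;,\qquad
 F=\sum_{k\ge0}\frac1{k!}
 \sum_{\substack{a\ge1\\1\le a_1,\dots,a_k\le r}}
 h(a,a_K)\;t^{2(a+a_1+\dots+a_k)}z^a\prod_{i\in K}\frac{y_{a_i}}{a_i}\;.
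\]
Term by term, \eqref{eq:rec} says that $F=t^2z+[PF]_++F^2$. Since $(1-P)^2$ has
no positive power of $z$, completing the square gives:
\begin{equation}\label{eq:Y}
 [Y^2]_+=-4t^2z\;,\qquad\text{where}\quad Y=1-P-2F\;.
\end{equation}

\paragraph{Its solution.}
We use the following cancellation rule twice.
\begin{itemize}
\item[(C)] \emph{If $Z\equiv1-P \pmod t$, $H=[H]_+$ and $[ZH]_+=0$, then $H=0$.}
\end{itemize}
Indeed, if $H\ne0$, take its lowest power of $t$ and, within it, the highest
power of $z$. This term appears unchanged in $[ZH]_+$.

Let $f(s)=1-\sum_{j=1}^r\binom{2j}{j}y_js^{2j}$. Let
$u\in t\,\bQ[y_1,\dots,y_r][[t]]$ be the unique solution of $uf(u)=t$, and set:
\[
 R=(1-4u^2z)^{-1/2}=\sum_{j\ge0}\binom{2j}{j}u^{2j}z^j\;,\qquad
 Q=(1-P)R-[(1-P)R]_+\;.
\]
The series $Q$ has no positive power of $z$, and its coefficient of $z^0$ is
$f(u)$. Therefore:
\[
 \bigl[(Q/R)^2\bigr]_+=\bigl[(1-4u^2z)\,Q^2\bigr]_+=-4u^2f(u)^2z=-4t^2z\;.
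\]
Moreover $Q/R=1-P-[(1-P)R]_+/R$. So $Q/R$, like $Y$, differs from $1-P$ by a
multiple of $t$ with only positive powers of $z$. Rule (C), applied to
$Z=(Y+Q/R)/2$ and $H=Y-Q/R$, now gives $Y=Q/R$.

Differentiating \eqref{eq:Y} in $t$ gives $[Y\,\partial_tF]_+=2tz$. On the other
hand,
\[
 [Y\cdot2uzR]_+=[2uzQ]_+=2uf(u)z=2tz\;.
\]
Rule (C), applied to $Z=Y$ and $H=\partial_tF-2uzR$, yields:
\begin{equation}\label{eq:dF}
 \partial_tF=\frac{2uz}{\sqrt{1-4u^2z}}
 =2\sum_{a\ge1}\binom{2a-2}{a-1}u^{2a-1}z^a\;.
\end{equation}

\paragraph{The coefficients.}
Lagrange inversion \cite[Thm.~5.4.2]{Stanley} for the equation $uf(u)=t$ states
that $[t^e]u^j=\frac je\,[s^{e-j}]f(s)^{-e}$ for $e\ge j\ge1$. We take $e=2n-1$
and $j=2a-1$, and note that $2(2a-1)\binom{2a-2}{a-1}=a\binom{2a}{a}$. Then
\eqref{eq:dF} and the binomial series give:
\begin{align*}
 [t^{2n}z^a]F
 &=\frac{a\binom{2a}{a}}{2n(2n-1)}\,[s^{2n-2a}]f(s)^{-(2n-1)}\\
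 &=a\binom{2a}{a}\sum_{k\ge0}\frac{(2n+k-2)!}{(2n)!\;k!}
 \sum_{\substack{1\le a_1,\dots,a_k\le r\\ a+a_1+\dots+a_k=n}}\;
 \prod_{i=1}^k\binom{2a_i}{a_i}y_{a_i}\;.
\end{align*}
Compare this with the definition of $F$. The summands of both are symmetric in
$a_1,\dots,a_k$, so they agree. As $r$ is arbitrary, this is \eqref{eq:h} with
$m=k+1$. \qed

\section{The expansion of the cumulant Weingarten functions}
\label{sec:main}

\subsection{Main result}

Fix $n,D\ge1$ and $\bsig,\btau\in S_n^D$, and recall that
$\nu_c=\sigma_c\tau_c^{-1}$ and $\Pi=\Pi(\bsig,\btau)$. Call a $D$-tuple of
partitions $\bpi=(\pi_1,\dots,\pi_D)$ \emph{admissible} if
\[
 \pi_c\ge\Pi(\nu_c)\ \text{ for all }c\;,\qquad
 \Pi\vee\pi_1\vee\dots\vee\pi_D=1_n\;.
\]
Below, $(c,B)$ runs over the pairs with $1\le c\le D$ and $B\in\pi_c$. We set:
\[
 \ell=\sum_{c=1}^D\lVert\nu_c\rVert+2(|\Pi|-1)\;,\qquad
 L(\bpi)=\sum_{c=1}^D\bigl(\#(\nu_c)-|\pi_c|\bigr)-(|\Pi|-1)\;.
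\]

\begin{Th}[{\cite[Thm.~4.1]{CGL}}]\label{thm:main}
For $N\ge n$ there is a convergent expansion
\[
 W_C^{(N)}[\bsig,\btau]=N^{-nD}\sum_{l\ge0}(-1)^l\,p_C[\bsig,\btau;l]\,N^{-l}\;,
\]
whose coefficients are, for every $l\ge0$:
\begin{equation}\label{eq:all}
 (-1)^l\,p_C[\bsig,\btau;l]=\sum_{\bpi\text{ admissible}}\;
 \sum_{\substack{l_{c,B}\ge0\\ \sum l_{c,B}=l}}\;
 \prod_{c,B}\gamma_{l_{c,B}}(\nu_{c|B})\;.
\end{equation}
They vanish unless $l=\ell+2G$ for an integer $G\ge0$, in which case:
\begin{equation}\label{eq:genus}
 (-1)^l\,p_C[\bsig,\btau;l]=\sum_{L=0}^{G}\;
 \sum_{\substack{\bpi\text{ admissible}\\ L(\bpi)=L}}\;
 \sum_{\substack{g_{c,B}\ge0\\ \sum g_{c,B}=G-L}}\;
 \prod_{c,B}\gamma_{|B|+\#(\nu_{c|B})-2+2g_{c,B}}(\nu_{c|B})\;.
\end{equation}
The smallest $l$ with $p_C[\bsig,\btau;l]\ne0$ is $\ell$, and as $N\to\infty$:
\begin{equation}\label{eq:asym}
 W_C^{(N)}[\bsig,\btau]
 =N^{-nD-\ell}\,(-1)^\ell\,p_C[\bsig,\btau;\ell]\,\bigl(1+O(N^{-2})\bigr)\;.
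\end{equation}
The leading coefficient is
\begin{equation}\label{eq:lead}
 (-1)^\ell\,p_C[\bsig,\btau;\ell]
 =\sum_{\substack{\bpi\text{ admissible}\\ L(\bpi)=0}}\;
 \prod_{c,B}\gamma(\nu_{c|B})\;,
\end{equation}
where, for a permutation $\nu$ of a set $B$:
\begin{equation}\label{eq:closed}
\begin{split}
 \gamma(\nu)&=\M(\nu)\,\frac{(3|B|-\lVert\nu\rVert-3)!}{(2|B|)!}
 \prod_{p\ge1}\bigl[2p(2p-1)\bigr]^{d_p(\nu)}\;,\\
 \M(\nu)&=\prod_{p\ge1}
 \left[\frac{(-1)^{p-1}}{p}\binom{2p-2}{p-1}\right]^{d_p(\nu)}\;.
\end{split}
\end{equation}
\end{Th}

In \cite{CGL} the sums over $l_{c,B}$ and $g_{c,B}$ are written in two stages,
with the total for each color fixed first. The formulas are otherwise the same.

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\paragraph{The formula at all orders.}
Put $x=1/N$. Insert \eqref{eq:decomp} into \eqref{eq:WC} for each color, and sum
over $\pi$ first:
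\[
 N^{nD}\,W_C^{(N)}[\bsig,\btau]
 =\sum_{\pi_1\ge\Pi(\nu_1),\,\dots,\,\pi_D\ge\Pi(\nu_D)}
 \Bigl(\sum_{\pi\ge\Pi\vee\pi_1\vee\dots\vee\pi_D}\lambda_\pi\Bigr)
 \prod_{c,B}\Gamma(\nu_{c|B})\;.
\]
By \eqref{eq:Mobius}, the inner sum is $1$ if $\bpi$ is admissible and $0$
otherwise. The right hand side is thus a finite sum of products of absolutely
convergent series, and its coefficient of $x^l$ is \eqref{eq:all}.

\paragraph{Sorting by genus.}
By Lemmas~\ref{lem:genus} and~\ref{lem:two}, a term of \eqref{eq:all} vanishes
unless $l_{c,B}=|B|+\#(\nu_{c|B})-2+2g_{c,B}$ for integers $g_{c,B}\ge0$. Summing
these relations gives:
\[
 l=\sum_c\bigl(n+\#(\nu_c)-2|\pi_c|\bigr)+2\sum_{c,B}g_{c,B}
  =\ell+2L(\bpi)+2\sum_{c,B}g_{c,B}\;.
\]
Furthermore $L(\bpi)\ge0$ for admissible $\bpi$. Indeed, $\bpi$ is reached from
$(\Pi(\nu_1),\dots,\Pi(\nu_D))$ by $\sum_c(\#(\nu_c)-|\pi_c|)$ mergers of two
blocks. During this process the join of $\Pi$ with the $D$ partitions goes from
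$\Pi$ to $1_n$, and it loses at most one block per merger. This proves the
vanishing statement and \eqref{eq:genus}. The case $G=0$ is \eqref{eq:lead}.

\paragraph{The leading term.}
Eq.~\eqref{eq:closed} is Prop.~\ref{prop:planar} multiplied by
$(-1)^{\lVert\nu\rVert}$, because $2|B|+\#(\nu)=3|B|-\lVert\nu\rVert$ and
$p\binom{2p}{p}=2p(2p-1)\cdot\frac1p\binom{2p-2}{p-1}$. In particular, every term
of \eqref{eq:lead} is non-zero and has the sign
$(-1)^{\sum_c\lVert\nu_c\rVert}=(-1)^\ell$.

There is at least one such term. Choose one cycle of $\nu_1$ in each block of
$\Pi$, and let $\pi_1$ be obtained from $\Pi(\nu_1)$ by merging these $|\Pi|$
cycles. Take $\pi_c=\Pi(\nu_c)$ for $c\ge2$. Then $\bpi$ is admissible and
$L(\bpi)=0$. Hence $p_C[\bsig,\btau;\ell]>0$. Since
$p_C[\bsig,\btau;\ell+1]=0$ and the expansion converges, \eqref{eq:asym}
follows. \qed

\begin{Rk}
In \cite{CGL}, $p_C$ is also described as a signed count of $D$-tuples of
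constellations, and as a count of $D$-tuples of monotone factorizations, which
together with $\bsig,\btau$ act transitively. Both descriptions follow from the
first step above, on inserting the two sums of \eqref{eq:two} into
\eqref{eq:WC} in place of \eqref{eq:decomp}.
\end{Rk}

\end{document}
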